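\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Cox{\hfill \square}
\def\ee{\epsilon}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\F{{\cal F}}
\def\Kb{\overline{K}}
\def\Db{\overline{D}}
\def\one{{\bf 1}}
\def\Var{{\rm Var}\,}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf The critical forgetting curve for lock-in in reinforcement models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:} \hfill \break
A learner who never forgets may lock in to one of two conventions forever.
A learner who discounts the past exponentially keeps a convention for a
long time and then loses it. We locate the boundary between these
behaviors. Give a choice made $t$ steps ago the weight $K(t)$, and let the
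probability of the next choice be a logistic function of the weighted past.
At low noise there is exactly one stationary law if
$K(t) = o(1/(t \log^2 t))$, and there is more than one if
$K(t) \geq c/(t \log^\gamma t)$ for some $\gamma < 2$. In particular, no
summable power law produces lock-in at low noise: the one-sided analogue of
Dyson's Ising model has no low-temperature phase transition. The square
summability criterion for uniqueness covers only power laws with exponent
above $3/2$, and earlier examples of non-uniqueness were built scale by
scale. Our proof of lock-in combines a bound on the susceptibility with
Talagrand's inequality for influences.
\vfill
\end{titlepage}

\section{Introduction} \label{ss:intro}

Reinforcement models make an action more likely when it has often been
taken before. They differ in how they weigh the past. In urn models, and in
the basic rule of Roth and Erev~\cite{RE95}, all past steps count equally.
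In the classical learning models~\cite{IT69,Nor72}, a step taken $t$ units
of time ago has weight proportional to $(1-x)^t$. Without discounting, the
state typically converges to a stable equilibrium of the mean dynamics, and
chance decides which one~\cite{HLS80,Pem90}. With discounting, such an
equilibrium is temporary. Pemantle and Skyrms~\cite{PS04a,PS04b} studied
the passage from one class to the other. They showed that the discounted
process stays near a stable equilibrium for a time exponential in $1/x$.

Measured forgetting belongs to neither class, and is often fitted by a
power law~\cite{AS91,WE91}. This suggests a question that comes before any
estimate of lifetimes. How slowly must the past fade for a stable
equilibrium to last forever? We study it for two actions, a general
forgetting curve $K$, and the logistic response rule familiar from
experimental game theory~\cite{CH99}. There are two competing conventions
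and no absorbing states. We say the process {\em locks in} if it has more
than one stationary law, so that the remote past determines its long-run
frequencies.

This is an instance of the uniqueness problem for chains with complete
connections, or $g$-measures, which goes back to Doeblin and
Fortet~\cite{DF37}. Our model is also known as the logistic autoregressive
chain. Johansson and \"Oberg~\cite{JO03} proved uniqueness when the
variations of the transition kernel are square summable. Here that covers
$K(t) \asymp t^{-\beta}$ with $\beta > 3/2$. Among general chains the
exponent in their criterion cannot be improved~\cite{BHS18}, and the same
threshold governs absolute continuity between futures of autoregressive
chains started from different pasts~\cite{GGT18}. Non-uniqueness was
discovered by Bramson and Kalikow~\cite{BK93}. Further examples appear
in~\cite{Hul06,BHS18,DF16}, those of Hulse being the closest to our model.
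In all of them the dependence on the past is engineered along a sequence of
scales. To our knowledge, the low-noise behavior was not known for power
laws with $\beta < 3/2$, and no regularly varying $K$ was known to produce
lock-in. The two-sided analogue is the long-range Ising chain, which has a
phase transition for $1 < \beta \leq 2$~\cite{Dys69,FS82}.

The one-sided answer turns out to be quite different. The critical
forgetting curve is $1/(t \log^2 t)$. Here is the heuristic. If $b$ is the
inverse noise level, a convention lasts for a time $T$ with $\log T$ of
order $b$. Only memories older than $T$ can favor one convention over the
other in the long run. Let $\Kb(T)$ be their total weight. They change the
logarithms of the switching rates by about $b \Kb(T)$, so they matter when
$\Kb(T) \log T$ is large. The logarithm is thus the inverse of the
exponential lifetime law of~\cite{PS04a}.

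For uniqueness, we turn this into a coupling in which the small rate $1/T$
cancels. Lock-in is harder, because the same contest may recur on
infinitely many longer time scales, about which nothing explicit is known.
We treat all scales at once. A stationary process with long memory cannot
be very sensitive to a bias, or its own feedback would make it unstable.
On the other hand, by the theory of influences~\cite{KKL88,Tal94}, a
monotone process that fluctuates on time scale $T$ must have sensitivity at
least of order $\log T$. Together these facts rule out slow fluctuations.

Section~\ref{ss:model} defines the model and states the results.
Section~\ref{ss:fast} proves uniqueness and finds the lifetime of a
convention up to a constant factor. Section~\ref{ss:slow} proves a variance
bound valid at every noise level, and the last section deduces lock-in
from it.

\section{Logistic choice: a model with an arbitrary forgetting curve}
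\label{ss:model}

A {\em forgetting curve} is a nonincreasing function
$K : \{ 1, 2, \ldots \} \to [0,1]$ with $\sum_k K(k) = 1$. Write
$\Kb(t) := \sum_{k > t} K(k)$. Fix $b > 0$ and put
$\phi(w) := (1 + e^{-2bw})^{-1}$. Given a past $(X_t)_{t<0}$ with values
$\pm 1$, successive choices are made according to
\begin{equation} \label{eq:model}
\P (X_t = +1 \mid X_s , s < t) = \phi (W_t) , \qquad
W_t := \sum_{k \geq 1} K(k) X_{t-k} \, .
\end{equation}
Thus $W_t$ is the difference between the propensities for the two actions,
and the conditional mean of $X_t$ is $\tanh (b W_t)$. In the non-discounted
version, $W_t$ is the plain average of the choices so far. For $b > 1$ it
converges to $\pm w_*$, where $w_*$ is the positive root of
$w = \tanh (bw)$~\cite{HLS80,Pem90}.

We use the standard monotone construction (see~\cite{Hul91}). Let $U_t$ be
independent and uniform on $[0,1]$, let $\F_t := \sigma (U_s : s < t)$, and
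set $X_t = +1$ exactly when $U_t \leq \phi (W_t)$. To {\em add a field}
$(e_t)$ is to replace $W_t$ by $W_t + e_t$ in this rule. With common
variables $U_t$, the choices increase with the past and with the field.

Start at time $-n$ from the past that is identically $+1$. As
$n \to \infty$ these processes decrease to a stationary solution
of~(\ref{eq:model}), the {\em maximal process} $X$. The {\em minimal
process} $Y \leq X$ is defined likewise, and has the law of $-X$. Every
stationary law lies between the two. Put
$$m := \E X_0 = \P (X_0 \neq Y_0) \, .$$
The process locks in if and only if $m > 0$. By the subadditive ergodic
theorem, the average of the first $n$ choices tends almost surely to $m$
from the past $+1$, and to $-m$ from the past $-1$. If $m = 0$ it therefore
tends to~0 from every past. For $b \leq 1$ there is never lock-in, since
$m > 0$ would give $2m = \E [\tanh (b W_0^X) - \tanh (b W_0^Y)] < 2bm$.

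Let $T$ be the first time that $W_t < 0$, starting from the past $+1$, and
put
$$\Gamma := 2 \sum_{j \geq 0} \left ( 2 \Kb(j) - 1 \right )^+ \, .$$

\begin{thm} \label{th:unique}
(a) Suppose that $\Kb(t) \log t \to 0$. Then for all sufficiently large $b$
there is no lock-in, and $c e^{\Gamma b} \leq \E T \leq C e^{\Gamma b}$ with
$c, C > 0$ depending only on $K$.

(b) There is an absolute constant $\ee_0 > 0$ such that if
$\Kb(t) \leq \ee_0 / \log (1+t)$ for all $t \geq 1$, then there is no
lock-in for any $b$.
\end{thm}

\begin{thm} \label{th:lock}
Let $g$ be positive and nondecreasing, with $\int^\infty du / g(u) < \infty$.
Suppose that
\begin{equation} \label{eq:heavy}
K(t) \geq \frac{g(\log \log t)}{t \log^2 t}
\end{equation}
for all large $t$. Then $m \to 1$ as $b \to \infty$. In particular, the
process locks in for all sufficiently large $b$.
\end{thm}

So if $K(t) \asymp t^{-1} (\log t)^{-\gamma}$, then at low noise there is
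lock-in for $1 < \gamma < 2$ and none for $\gamma > 2$. Part~(a) of
Theorem~\ref{th:unique} covers every summable power law. Part~(b) gives
power-law tails of every exponent for which there is no lock-in at any
noise level. For exponential discounting, $\Kb(j) = (1-x)^j$, one finds
$\Gamma \sim 2 (1 - \log 2) / x$, a rate of the form found in~\cite{PS04a}.

The last result concerns the limit studied in~\cite{PS04a}, in which the
noise is fixed and the time scale $1/x$ of memory tends to infinity. On the
slow side of the threshold, forgetful learners lock in for exactly the same
values of $b$ as the non-discounted learner, and at nearly the same
frequency.

\begin{thm} \label{th:stretch}
Let $h$ be a bounded nonincreasing probability density on $(0,\infty)$,
with $h(u) \geq c / (u \log^\gamma u)$ for large $u$ and some $c > 0$,
$\gamma < 2$. Let $K(t) := \int_{x(t-1)}^{xt} h(u) \, du$. Then for every
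$b > 1$ we have $m \to w_*$ as $x \to 0$.
\end{thm}

\noindent{\bf Remark:} Three questions are left open. The two sides of the
threshold are separated by a factor $(\log \log t)^{1+\ee}$. Outside
case~(b), Theorem~\ref{th:unique} says nothing about intermediate values of
$b$. Finally, we do not prove a converse to Theorem~\ref{th:stretch} for
$\gamma > 2$.

\section{Switching under fast forgetting} \label{ss:fast}

This section proves Theorem~\ref{th:unique}. Put $w_j := 2 \Kb(j) - 1$.
After $j$ consecutive choices of $-1$, the value of $W$ is at most $w_j$.
If the whole past contains only $j$ choices of $-1$, it is at least $w_j$.
Let $\nu \geq 1$ be the number of $j \geq 0$ with $w_j > 0$, and put
$$q := e^{-\Gamma b} = \prod_{j < \nu} e^{-2 b w_j} \, .$$
Let $j_0$ be least with $\Kb(j_0) \leq 1/4$, and $k_0$ least with
$K(k_0) \leq K(1)/2$. In this section the positive constants $c, C$ depend
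only on $(\nu , j_0 , k_0)$.

Fix $b \geq 1$ and a positive integer $\ell \leq 2 e^{b/2}$. Call a time
$t$ {\em calm} if the $\ell$ choices preceding it are equal, and
{\em plus-calm} or {\em minus-calm} according to their sign. A {\em switch}
is a choice that differs from the one before it.

\begin{lem} \label{lem:calm}
Start from any past, and let $\rho$ be the first calm time $t \geq \ell$.
Then $\E \rho \leq C \ell$, and the expected number of switches in
$[0,\rho)$ is at most $C$. For two coupled processes with ordered pasts,
the first time $t \geq \ell$ that is calm for both also has mean at most
$C \ell$.
\end{lem}

\noindent{\sc Proof:} Since
$W_{t+1} - W_t = \sum_k (K(k) - K(k+1)) (X_t - X_{t-k})$, the state moves
in the direction of the latest choice. Suppose $W_0 \geq -1/b$. As long as
$+1$ is chosen, we have $W_j \geq -1/b$ for all $j$, and
$W_j \geq - w_j \geq 1/2$ for $j \geq j_0$. So the next $\ell$ choices are
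all $+1$ with probability at least
$(1+e^2)^{-j_0} (1 - e^{-b})^\ell \geq c$. The same holds with signs
reversed.

Divide time into trials. A trial predicts the current sign of $W$, and ends
at the first wrong prediction or after $\ell$ correct ones. It contains at
most two switches and at most $\ell$ steps, and it succeeds with
conditional probability at least $c$. This proves the first assertion.

Now let $X \geq Y$ be coupled. If $W_0^Y \geq -1/b$, both choose $+1$ for
$\ell$ steps with probability at least $c$. The case $W_0^X \leq 1/b$ is
symmetric. In the remaining case, $X$ chooses $+1$ and $Y$ chooses $-1$ for
$\ell$ steps with probability at least
$(\tanh 1)^{j_0} (1 - 2 e^{-b})^\ell \geq c$. Repeat in successive
intervals of length $\ell$. $\Cox$

\medskip
For the rest of the section assume also that
\begin{equation} \label{eq:ell}
\ell \geq \nu , \qquad \ell^{\nu - 1} \leq e^{2 b K(1)} , \qquad
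\delta := b \Kb (\ell) \leq w_{\nu - 1} / 4 \, .
\end{equation}
At a plus-calm time, $W \geq 1 - 2 \Kb(\ell) \geq 1/2$, so $-1$ is chosen
with probability at most $e^{-b}$. An {\em excursion} consists of the
choices from a calm time up to, but not including, the next calm time. An
excursion from a plus-calm time is {\em serious} if it contains at least
$\nu$ choices of $-1$. If it is not serious, then
$W \geq w_{\nu-1} - 2 \Kb(\ell) > 0$ throughout, and the next calm time is
plus-calm.

\begin{lem} \label{lem:exc}
Fix any past for which time~0 is plus-calm. Let $\tau$ be the next calm
time, and put $N := \sum_{0 \leq t < \tau} \phi (W_t) \one_{X_t = -1}$. Then
\begin{enumerate}
\item[(i)] the excursion is serious with probability at most $Cq$;
\item[(ii)] the first $\ell$ choices are all $-1$ with probability at least
$cq$;
\item[(iii)] $\E N \leq C e^{-b}$ and $\E [N ; \mbox{serious}] \leq C q$.
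\end{enumerate}
\end{lem}

\noindent{\sc Proof:} (i) Let $0 = t_0 < \cdots < t_{\nu-1}$ be the times of
the first $\nu$ choices of $-1$. Each gap $t_j - t_{j-1}$ is at most
$\ell$. We have
$$W_{t_j} \geq 1 - 2 \sum_{i<j} K(t_j - t_i) - 2 \Kb(\ell)
   \geq w_j - 2 \Kb(\ell) \, .$$
If $t_j - t_{j-1} > k_0$, the last bound improves by $K(1)$. Since
$1 - \phi (w) \leq e^{-2bw}$, summing over the gaps bounds the probability
by
$$e^{4 \nu \delta} q \left ( k_0^{\nu-1} + \ell^{\nu-1} e^{-2bK(1)} \right )
   \leq C q \, .$$

(ii) The probability is at least $\prod_{j < \ell} (1 - \phi (w_j))$. A
factor with $j < j_0$ is at least $\frac12 \exp (-2 b w_j^+)$, and every
other factor is at least $1 - e^{-b}$.

(iii) The summand of $N$ at time $t$ has conditional mean
$\phi (W_t) (1 - \phi (W_t))$, which is at most the conditional probability
of a switch. By Lemma~\ref{lem:calm}, the part of $N$ after any stopping
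time has conditional mean at most $C$. Stop just after the first choice of
$-1$ to get $\E N \leq (1+C) e^{-b}$. Stop just after the $\nu$th to get
$\E [N ; \mbox{serious}] \leq (\nu + C) \P (\mbox{serious})$. $\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:unique}: Let $X \geq Y$ be the
maximal and minimal processes. Say that a time calm for both has type $A$
if their signs agree, and type $B$ if $X$ is plus-calm and $Y$ is
minus-calm. Write $A$ and $B$ also for the events that time~0 has these
types. Let $\sigma$ be the first positive time calm for both, and let $M$
be the number of $t \in [0,\sigma)$ with $X_t \neq Y_t$. Put
$H := W_0^X - W_0^Y$. On $A$ the latest $\ell$ choices agree, so
$bH \leq 2 \delta$ there, and
\begin{equation} \label{eq:H}
\E [H ; A] \leq 2 \Kb(\ell) \, m \, .
\end{equation}

We claim that
\begin{align}
\P (\sigma \mbox{ has type } B \mid \F_0) & \leq C b H q , &
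\E (M \mid \F_0) & \leq C b H & \mbox{on } A , \label{eq:A} \\
\P (\sigma \mbox{ has type } A \mid \F_0) & \geq c q , &
\E (M \mid \F_0) & \leq C & \mbox{on } B . \label{eq:B}
\end{align}
On $B$, if $X$ chooses $-1$ for $\ell$ steps then so does $Y$, and
$\sigma = \ell$ has type $A$. Lemma~\ref{lem:exc}(ii) gives the first bound
in~(\ref{eq:B}). Also $\sigma = 1$ except with probability $2 e^{-b}$, so
Lemma~\ref{lem:calm} gives
$\E (\sigma \mid \F_0) \leq 1 + C \ell e^{-b} \leq C$.

On $A$ we may assume by symmetry that both processes are plus-calm. Define
$\tau$ and $N$ as in Lemma~\ref{lem:exc} for the process $Y$. Let $E$ be
the event that $X_t \neq Y_t$ for some $t \in [0,\tau)$. Until the first
disagreement we have $W_t^X - W_t^Y \leq H$, because $K$ is nonincreasing.
So a first disagreement at $t$ requires $Y_t = -1$ and
$U_t \leq \phi (W_t^Y + H)$. Condition on $\F_0$ and the entire path of
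$Y$. If $Y_t = -1$, then $U_t$ is uniform on $(\phi (W_t^Y) , 1]$. Since
$\phi' = 2b \phi (1-\phi)$ and $\phi' (w+y) \leq e^{2by} \phi' (w)$ for
$y \geq 0$, the requirement has conditional probability
$$\frac{\phi (W_t^Y + H) - \phi (W_t^Y)}{1 - \phi (W_t^Y)}
   \leq C b H \phi (W_t^Y) \, .$$
Hence
\begin{equation} \label{eq:E}
\P (E \mid \F_0 , Y) \leq C b H N \, .
\end{equation}

If $E$ fails, then $\sigma = \tau$ has type $A$ and $M = 0$. If the
excursion of $Y$ is not serious, then $Y$ is plus-calm at $\tau$, so
$X \geq Y$ is too, and again $\sigma = \tau$ has type $A$. Thus the first
bound in~(\ref{eq:A}) follows from~(\ref{eq:E}) and
Lemma~\ref{lem:exc}(iii). For the second, apply Lemma~\ref{lem:calm} just
after the first disagreement. This gives
$\E (M \mid \F_0) \leq C \ell \, \P (E \mid \F_0) \leq C b H \ell e^{-b}$,
and proves the claim.

The pair $(X,Y)$ is stationary, and by Lemma~\ref{lem:calm} its jointly
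calm times are unbounded in both directions. Changes of type from $A$ to
$B$ alternate with changes from $B$ to $A$, so they occur at the same rate.
By~(\ref{eq:H})--(\ref{eq:B}),
$$c q \, \P (B) \leq C b q \, \E [H ; A] \leq C q \delta m \, .$$
The factor $q$ cancels, leaving $\P (B) \leq C \delta m$. Now assign each
disagreement to the latest jointly calm time at or before it. By
stationarity,
\begin{equation} \label{eq:contract}
m = \E [M ; A \cup B] \leq C b \, \E [H ; A] + C \P (B) \leq C \delta m \, .
\end{equation}
So $m = 0$ once $\delta$ is small enough.

For~(a), take $\ell := \lceil e^{\ee b} \rceil$ with
$\ee := \min \{ 1/2 , K(1)/\nu \}$. As $b \to \infty$ we have
$\delta \to 0$, and~(\ref{eq:ell}) eventually holds. This proves
uniqueness. Starting from the past $+1$, the state cannot become negative
before the first serious excursion, and it is negative at the first
minus-calm time. Each excursion from a plus-calm time takes at least one
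step, and has conditional mean length at most $1 + C \ell e^{-b} \leq C$.
Parts~(i) and~(ii) of Lemma~\ref{lem:exc} now give
$c/q \leq \E T \leq C/q$.

For~(b) we may assume $b \geq 1$. If $\ee_0$ is small then
$\Kb(1) \leq 1/4$, so $(\nu , j_0 , k_0) = (1,1,2)$ and all constants are
absolute. With $\ell := \lceil e^{b/2} \rceil$ we have
$\delta \leq 2 \ee_0$. So~(\ref{eq:ell}) holds
and~(\ref{eq:contract}) forces $m = 0$. $\Cox$

\section{Influences under slow forgetting} \label{ss:slow}

In this section $b \geq 1$, the process $X$ is the maximal one, and all
constants are absolute. Write $A_L := L^{-1} \sum_{s=0}^{L-1} X_s$. Both
lock-in theorems rest on the following bound, in which $b$ enters only
through the requirement $L \geq b^4$.

\begin{pr} \label{pr:var}
There are constants $C$ and $L_0$ with the following property. Let
$L \geq \max \{ L_0 , b^4 \}$, and let $g$ be nondecreasing with
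$g (\log \log L) \geq 1$. If~(\ref{eq:heavy}) holds for all $t \geq L$, then
$$\Var A_L \leq C \int_{\log \log L}^\infty \frac{du}{g(u)} \, .$$
\end{pr}

We begin with a standard likelihood ratio estimate.

\begin{lem} \label{lem:lr}
Fix a past, a vector $e = (e_0 , \ldots , e_{n-1})$ with Euclidean norm
$|e|$, and a function $Z$ of the next $n$ choices with $|Z| \leq 1$. Let
$\psi (y)$ be the mean of $Z$ when the field $y e$ is added. Then
$|\psi'| \leq b |e|$ and $|\psi''| \leq 2 b^2 |e|^2$.
\end{lem}

\noindent{\sc Proof:} The derivative in $y$ of the log-probability of a
path is
$$S := b \sum_t e_t \left [ X_t - \tanh (b (W_t + y e_t)) \right ] .$$
This is a sum of martingale differences, so $\E S^2 \leq b^2 |e|^2$. Also
$|S'| \leq b^2 |e|^2$. Now use $\psi' = \E [Z S]$ and
$\psi'' = \E [Z (S^2 + S')]$. $\Cox$

\medskip
Let $X^{i,\pm}$ agree with $X$ before time $i$, equal $\pm 1$ at time $i$,
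and afterwards follow the rule with the same variables $U_t$. These
processes do not depend on $U_i$. Define
$$G(k) := \E \left [ \phi' (W_0) \left ( X_k^{0,+} - X_k^{0,-} \right )
   \right ] \geq 0 , \qquad \chi (n) := \sum_{0 \leq k < n} G(k) \, .$$
Thus $G(k)$ is the derivative of $\E X_{i+k}$ with respect to a field added
at time $i$ alone, and it vanishes for $k < 0$. We call $\chi (n)$ the
{\em susceptibility} up to time $n$. The next lemma is the main step. It
says that susceptibility times long-range feedback is bounded.

\begin{lem} \label{lem:gain}
Let $\Lambda \geq \max \{ 2 , b^2 \}$ be a power of two, and suppose that
$t K(t) \geq \kappa > 0$ for $\Lambda \leq t \leq \Lambda^{13}$. Then
$$\chi (\Lambda / 2) \leq \frac{C}{\kappa \log \Lambda} \, .$$
\end{lem}

\noindent{\sc Proof:} Summing $K(t) \geq \kappa / t$ over
$[\Lambda , \Lambda^2]$ shows that $\kappa \log \Lambda \leq 1$. Put
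$\eta := \Lambda^{-10}$ and $J := \Lambda^{12}$. Let $X'$ agree with $X$
before time~0 and evolve with the constant field $\eta$ afterwards. Put
$D_t := X'_t - X_t \in \{ 0 , 2 \}$. By Lemma~\ref{lem:lr},
\begin{equation} \label{eq:small}
\E D_t \leq b \eta \sqrt{J \Lambda} \leq \Lambda^{-3}
   \qquad (0 \leq t < J \Lambda) \, .
\end{equation}
For $0 \leq j < J$, let $\Db_j$ be the average of $D$ over the block
$[j \Lambda , (j+1) \Lambda)$, and put
$$f_j := \eta + \sum_{r=1}^j \Lambda K((r+1) \Lambda) \, \Db_{j-r} \, .$$
Then $f_j$ is $\F_{j \Lambda}$-measurable. On block $j$, the process $X'$
dominates the process that starts from the past of $X$ with the constant
field $f_j$. We bound the ratios $\Db_j / f_j$ from both sides.

\smallskip
{\em Lower bound.} Given $\F_{j \Lambda}$, let $\psi_j (y)$ be the
conditional mean of the block average when the field $y$ is added to $X$ on
block $j$. By stationarity,
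$$\E \psi_j' (0) = \sum_{0 \leq k < \Lambda} (1 - k / \Lambda) G(k)
   \geq \tfrac12 \chi (\Lambda / 2) \, .$$
Lemma~\ref{lem:lr} gives $0 \leq \psi_j' \leq \Lambda$ and
$|\psi_j''| \leq 2 \Lambda^2$. So on the event $f_j \leq \Lambda^{-2}$,
$$\E (\Db_j \mid \F_{j \Lambda}) \geq \psi_j (f_j) - \psi_j (0)
   \geq f_j \left ( \psi_j' (0) - 1 \right ) .$$
The coefficients in the sum defining $f_j$ total at most~1,
so~(\ref{eq:small}) gives $\E f_j \leq 2 \Lambda^{-3}$. Hence
$\P (f_j > \Lambda^{-2}) \leq 2 / \Lambda$, and
\begin{equation} \label{eq:lower}
\E \left [ \Db_j / f_j \right ] \geq \tfrac12 \chi (\Lambda / 2) - 3 \, .
\end{equation}

\smallskip
{\em Upper bound.} This part is deterministic. Let $R$ range over the
powers of two in $[\Lambda^{10} , \Lambda^{11}]$. Their number is
$Q := 1 + \log_2 \Lambda$. Define the exponential averages
$$d_R (j) := \eta + \sum_{r=1}^j \frac1R \left ( 1 - \frac1R \right )^{r-1}
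   \Db_{j-r} \; \in \; [\eta , 3] \, .$$
They satisfy $d_R (0) = \eta$ and
$$d_R (j+1) \geq \left ( 1 - \frac1R \right ) d_R (j)
   \left ( 1 + \frac{\Db_j}{R \, d_R (j)} \right ) .$$
The last fraction is at most~2, because $R \eta \geq 1$. Take logarithms,
use $\log (1+y) \geq y/2$ on $[0,2]$ and $\log (1 - 1/R) \geq -2/R$, and
sum over $j$. The result is
\begin{equation} \label{eq:tele}
\sum_{j < J} \frac{\Db_j}{d_R (j)} \leq 4 J + 2 R \log (3 / \eta)
   \leq C J \, .
\end{equation}

For $1 \leq r < J$ we have $\Lambda K((r+1) \Lambda) \geq \kappa / (2r)$,
while $\sum_R R^{-1} (1 - 1/R)^{r-1} \leq C / r$. Since also
$\kappa Q \leq C$, it follows that $f_j \geq c \kappa \sum_R d_R (j)$. The
inequality between harmonic and arithmetic means, followed
by~(\ref{eq:tele}), gives
$$\sum_{j < J} \frac{\Db_j}{f_j} \leq \frac{C}{\kappa Q^2} \sum_R
   \sum_{j < J} \frac{\Db_j}{d_R (j)} \leq \frac{C J}{\kappa Q} \, .$$
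Compare this with~(\ref{eq:lower}). The additive constant there is absorbed
because $\kappa \log \Lambda \leq 1$. $\Cox$

\medskip
We also need to know that the susceptibility is not concentrated on a few
lags.

\begin{lem} \label{lem:spread}
For $k \geq 1$ we have $G(k) \leq 2 b k^{-1/2} \chi (k)$.
\end{lem}

\noindent{\sc Proof:} Put $\Delta_s := X_s^{0,+} - X_s^{0,-} \geq 0$ and fix
$1 \leq j \leq k$. Given $\F_j$, the difference between the two pasts acts
from time $j$ onward as the field
$e_t = \sum_{0 \leq s < j} K(t-s) \Delta_s$. Since
$\sum_{u \geq v} K(u)^2 \leq K(v) \leq 1/v$, Lemma~\ref{lem:lr} and the
triangle inequality give
$$\E (\Delta_k \mid \F_j) \leq b \sum_{0 \leq s < j} (j-s)^{-1/2}
   \Delta_s \, .$$
Multiplying by $\phi' (W_0)$ and taking expectations yields
$G(k) \leq b \sum_{s < j} (j-s)^{-1/2} G(s)$. Average this over
$1 \leq j \leq k$. $\Cox$

\medskip
\noindent{\sc Proof of Proposition}~\ref{pr:var}: For $n \geq L$, apply
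Lemma~\ref{lem:gain} with $\Lambda \in [2n , 4n)$ and
$\kappa = g (\log \log n) / (13 \log \Lambda)^2$. We obtain
\begin{equation} \label{eq:chi}
\chi (n) \leq \frac{C \log n}{g (\log \log n)} \leq C \log n \, .
\end{equation}

Talagrand's inequality~\cite[Theorem~1.5]{Tal94} states that a real
function $Z$ of finitely many independent fair bits satisfies
$$\Var Z \leq C \sum_a \frac{\| \partial_a Z \|_2^2}
   {1 + \log (\| \partial_a Z \|_2 / \| \partial_a Z \|_1)} \, ,$$
where $\partial_a Z$ is the change in $Z$ when bit $a$ is flipped. Suppose
$|Z| \leq 1$ and put $I_a := \| \partial_a Z \|_1$. Each summand increases
with $\| \partial_a Z \|_2$, and $\| \partial_a Z \|_2^2 \leq 2 I_a$.
Therefore
\begin{equation} \label{eq:tal}
\Var Z \leq C \sum_a \frac{I_a}{2 + \log (2 / I_a)} \, .
\end{equation}
Conditioning on finitely many bits does not increase any $I_a$. So by
martingale convergence,~(\ref{eq:tal}) holds for countably many bits.

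Following~\cite{BKKKL92}, we regard $Z = A_L$ as a function of the binary
digits of the variables $U_i$, $i < L$. Let $I_{i,r}$ be the influence of
the $r$th digit of $U_i$. Condition on the other variables $U_t$, and put
$p := \min \{ \phi (W_i) , 1 - \phi (W_i) \} \geq \frac12 e^{-2b}$.
Flipping this digit changes $X_i$ with probability at most
$2 \min \{ 2^{-r} , p \}$. The sum of these bounds over $r$ is at most
$$C p \log (1/p) \leq C b p \leq C \phi' (W_i) \, .$$
When $X_i$ changes, the process changes between $X^{i,-}$ and $X^{i,+}$.
Hence
\begin{equation} \label{eq:bits}
\sum_r I_{i,r} \leq C \Theta_i , \qquad \mbox{where } \;
\Theta_i := \frac1L \sum_{s=0}^{L-1} G(s-i) \, .
\end{equation}

Put $n_i := \max \{ L , |i| \}$. For $-L \leq i < L$ we have
$\Theta_i \leq \chi (2L) / L$. For $i < -L$, Lemma~\ref{lem:spread} gives
$\Theta_i \leq 2 b |i|^{-1/2} \chi (2 |i|)$. By~(\ref{eq:chi}) and
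$b \leq L^{1/4}$, in both cases $I_{i,r} \leq n_i^{-1/5}$, provided $L_0$ is
large. So~(\ref{eq:tal}) and~(\ref{eq:bits}) imply
$\Var A_L \leq C \sum_i \Theta_i / \log n_i$.

Let $L_{(j)} := L^{2^j}$, and group together the $i$ with
$L_{(j)} \leq n_i < L_{(j+1)}$. The sum of $\Theta_i$ over this group is at
most $\chi (2 L_{(j+1)})$. Using~(\ref{eq:chi}) again,
$$\Var A_L \leq C \sum_{j \geq 0} \frac{\chi (2 L_{(j+1)})}{\log L_{(j)}}
   \leq C \sum_{j \geq 0} \frac{1}{g (\log \log L + (j+1) \log 2)} \, .$$
Since $g$ is nondecreasing, the last sum is at most a constant times the
stated integral. $\Cox$

\section{Proof of Theorems~\ref{th:lock} and~\ref{th:stretch}}
\label{ss:proof}

By Proposition~\ref{pr:var}, averages of the maximal process over
moderately long windows are close to $m$. It remains to show that these
averages are not close to zero. Constants may now depend on $K$ in the
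first proof, and on $h$ and $b$ in the second.

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:lock}: Apply Lemma~\ref{lem:calm}
with $\ell := \lceil e^{b/2} \rceil$; that lemma does not
use~(\ref{eq:ell}). The expected number of switches in $[0,\ell)$ is at
most $C$, so stationarity gives $\P (X_0 \neq X_{-1}) \leq C e^{-b/2}$.
Take $L := \lceil e^{b/4} \rceil$. Then $|A_L| = 1$ except with probability
$C e^{-b/4}$. For large $b$ the hypotheses of Proposition~\ref{pr:var}
hold, and
$$m^2 = \E A_L^2 - \Var A_L \geq 1 - C e^{-b/4}
   - C \int_{\log (b/4)}^\infty \frac{du}{g(u)} \, .$$
The right side tends to~1, and $m \geq 0$. $\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:stretch}: Fix $\alpha > 0$. For
small $x$ and $t \geq \alpha / x$, we have
$$t K(t) \geq x t \, h(xt) \geq c_\alpha (\log t)^{-\gamma} \, .$$
Proposition~\ref{pr:var}, with $g(u) = c_\alpha e^{(2-\gamma) u}$, shows
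that $\Var A_L \to 0$ as $x \to 0$, uniformly in $L \geq \alpha / x$. Now
$W_0$ is a convex combination of the averages of the latest $L$ choices,
with weights $L (K(L) - K(L+1))$. The total weight on $L < \alpha / x$ is
at most $\int_0^\alpha h$. Since $\alpha$ is arbitrary, $W_0 - m \to 0$ in
mean square. From $m = \E \tanh (b W_0)$ it follows that the only possible
limit points of $m$ are $0$ and $w_*$.

Suppose that $m \to 0$ along some sequence of values of $x$. We show that a
small field would then be amplified too much. Choose $\ee \in (0,1)$ and
$a_0 > 0$ so that $\theta := (1 - \ee) \int_0^{a_0} h > 1/b$. Put
$$a := \lceil a_0 / x \rceil , \qquad n := \lceil x^{-1} \log^2 x \rceil ,
   \qquad \eta := x^{2/3} \, .$$
Let $X'$ agree with $X$ before time~0 and evolve with the field $\eta$
afterwards. For $t < n$ put $D_t := X'_t - X_t$ and
$$f_t := \eta + \sum_{k \geq 1} K(k) D_{t-k} \; \in \; [\eta , 3] \, .$$
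For $t \geq 0$ we have $\E (D_t \mid \F_t) = u_t f_t$, where $u_t$ is the
average of the derivative of $\tanh (b \, \cdot)$ over $[W_t , W_t + f_t]$.
In particular $c \leq u_t \leq b$. Lemma~\ref{lem:lr} gives
$\E f_t \leq \eta + b \eta \sqrt n \to 0$, and $W_t \to 0$ in mean square.
Hence
\begin{equation} \label{eq:u}
\max_{0 \leq t < n} \E \, | \log u_t - \log b \, | \to 0 \, .
\end{equation}

Fix $t \in [a,n)$. The variables $\xi_s := K(t-s) D_s$, for
$t - a \leq s < t$, lie in $[0 , C_1 x]$, where $C_1 := 2 \sup h$. Put
$\lambda := \ee / (C_1 x)$. Since $e^{-y} \leq 1 - (1-\ee) y$ for
$0 \leq y \leq \ee$,
$$\E \exp \Big ( \lambda \sum_s \big [ (1-\ee) \E (\xi_s \mid \F_s) - \xi_s
   \big ] \Big ) \leq 1 \, .$$
By Markov's inequality, outside an event of probability at most
$n e^{-\lambda \eta} \to 0$,
$$f_t \geq (1-\ee) \sum_{k=1}^a K(k) \, u_{t-k} f_{t-k}
   \qquad \mbox{for all } a \leq t < n \, .$$
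Let $p_1 , \ldots , p_a$ be the probability vector proportional to
$K(1) , \ldots , K(a)$. Concavity of the logarithm gives
$$\log f_t \geq \log \theta + \sum_{k=1}^a p_k
   \left ( \log u_{t-k} + \log f_{t-k} \right ) .$$
Sum over $a \leq t < n$ and divide by $n$. The terms $\log f$ on the two
sides cancel, apart from boundary terms of total size
$O(a \log (1/\eta)) = o(n)$. By~(\ref{eq:u}), the limit of the remaining
inequality is $0 \geq \log \theta + \log b$. This contradicts
$\theta > 1/b$, so $m \to w_*$. $\Cox$

\begin{thebibliography}{BKKKL92}

\bibitem[AS91]{AS91}
Anderson, J. and Schooler, L. (1991). Reflections of the environment in
memory. {\em Psychological Science} {\bf 2}, 396--408.

\bibitem[BHS18]{BHS18}
Berger, N., Hoffman, C. and Sidoravicius, V. (2018). Non-uniqueness for
specifications in $\ell^{2+\epsilon}$. {\em Ergodic Theory Dynam. Systems}
{\bf 38}, 1342--1352.

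\bibitem[BKKKL92]{BKKKL92}
Bourgain, J., Kahn, J., Kalai, G., Katznelson, Y. and Linial, N. (1992).
The influence of variables in product spaces. {\em Israel J. Math.}
{\bf 77}, 55--64.

\bibitem[BK93]{BK93}
Bramson, M. and Kalikow, S. (1993). Nonuniqueness in $g$-functions.
{\em Israel J. Math.} {\bf 84}, 153--160.

\bibitem[CH99]{CH99}
Camerer, C. and Ho, T. (1999). Experience-weighted attraction learning in
normal form games. {\em Econometrica} {\bf 67}, 827--874.

\bibitem[DF16]{DF16}
Dias, J. and Friedli, S. (2016). Uniqueness vs.\ non-uniqueness for
complete connections with modified majority rules. {\em Prob. Th. Rel.
Fields} {\bf 164}, 893--929.

\bibitem[DF37]{DF37}
Doeblin, W. and Fortet, R. (1937). Sur des cha\^{\i}nes \`a liaisons
compl\`etes. {\em Bull. Soc. Math. France} {\bf 65}, 132--148.

\bibitem[Dys69]{Dys69}
Dyson, F. (1969). Existence of a phase-transition in a one-dimensional
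Ising ferromagnet. {\em Comm. Math. Phys.} {\bf 12}, 91--107.

\bibitem[FS82]{FS82}
Fr\"ohlich, J. and Spencer, T. (1982). The phase transition in the
one-dimensional Ising model with $1/r^2$ interaction energy. {\em Comm.
Math. Phys.} {\bf 84}, 87--101.

\bibitem[GGT18]{GGT18}
Gallesco, C., Gallo, S. and Takahashi, D. (2018). Dynamic uniqueness for
stochastic chains with unbounded memory. {\em Stoch. Proc. Appl.}
{\bf 128}, 689--706.

\bibitem[HLS80]{HLS80}
Hill, B., Lane, D. and Sudderth, W. (1980). A strong law for some
generalized urn processes. {\em Ann. Probab.} {\bf 8}, 214--226.

\bibitem[Hul91]{Hul91}
Hulse, P. (1991). Uniqueness and ergodic properties of attractive
$g$-measures. {\em Ergodic Theory Dynam. Systems} {\bf 11}, 65--77.

\bibitem[Hul06]{Hul06}
Hulse, P. (2006). An example of non-unique $g$-measures. {\em Ergodic
Theory Dynam. Systems} {\bf 26}, 439--445.

\bibitem[IT69]{IT69}
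Iosifescu, M. and Theodorescu, R. (1969). {\em Random processes and
learning.} Springer-Verlag: New York.

\bibitem[J\"O03]{JO03}
Johansson, A. and \"Oberg, A. (2003). Square summability of variations of
$g$-functions and uniqueness of $g$-measures. {\em Math. Res. Lett.}
{\bf 10}, 587--601.

\bibitem[KKL88]{KKL88}
Kahn, J., Kalai, G. and Linial, N. (1988). The influence of variables on
Boolean functions. In: {\em Proc. 29th IEEE Symposium on Foundations of
Computer Science}, 68--80.

\bibitem[Nor72]{Nor72}
Norman, M. (1972). {\em Markov processes and learning models.} Academic
Press: New York.

\bibitem[Pem90]{Pem90}
Pemantle, R. (1990). Nonconvergence to unstable points in urn models and
stochastic approximations. {\em Ann. Probab.} {\bf 18}, 698--712.

\bibitem[PS04a]{PS04a}
Pemantle, R. and Skyrms, B. (2004). Time to absorption in discounted
reinforcement models. {\em Stoch. Proc. Appl.} {\bf 109}, 1--12.
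arXiv:math/0404107.

\bibitem[PS04b]{PS04b}
Pemantle, R. and Skyrms, B. (2004). Network formation by reinforcement
learning: the long and medium run. {\em Math. Social Sci.} {\bf 48},
315--327. arXiv:math/0404106.

\bibitem[RE95]{RE95}
Roth, A. and Erev, I. (1995). Learning in extensive form games:
experimental data and simple dynamic models in the intermediate term.
{\em Games and Economic Behavior} {\bf 8}, 164--212.

\bibitem[Tal94]{Tal94}
Talagrand, M. (1994). On Russo's approximate zero-one law. {\em Ann.
Probab.} {\bf 22}, 1576--1587.

\bibitem[WE91]{WE91}
Wixted, J. and Ebbesen, E. (1991). On the form of forgetting.
{\em Psychological Science} {\bf 2}, 409--415.

\end{thebibliography}
\end{document}
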